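\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Closed form of the Br\'ezin--Hikami series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Harish-Chandra--Itzykson--Zuber integral for matrices of any size $N$ and any Dyson index $\beta>0$. We find all terms of its WKB series in closed form, as explicit functions of the variables $\tau_{ij}=(x_i-x_j)(y_i-y_j)$ of Br\'ezin and Hikami. For even $\beta$, which includes the quaternionic integral, this gives an exact finite formula whose coefficients are enumerated by pairs of systems of paths. The proof identifies the rational Baker--Akhiezer function of type $A$ with a Gaussian moment over triangular matrices.
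\end{abstract}

\section{Introduction}

The integral of $\exp\tr(XUYU^{-1})$ over the unitary group was evaluated by Harish-Chandra \cite{HC} and by Itzykson and Zuber \cite{IZ}. The answer is a sum of $N!$ saddle point contributions, and the leading semiclassical term of each of them is exact. The orthogonal and the quaternionic versions of this integral are not semiclassically exact. All three integrals are eigenfunctions of the rational Calogero--Moser system \cite{Cal, OP}. They correspond to the values $\beta=1,2,4$ of a parameter which may be any positive number.

Br\'ezin and Hikami studied the WKB series that corrects a saddle point contribution \cite{BH1, BH2}. They observed that it depends on the eigenvalues $x_i$, $y_i$ of $X$, $Y$ only through the products $\tau_{ij}=(x_i-x_j)(y_i-y_j)$, and that it terminates for $\beta=4$. They found closed formulas for $N=3$, for $\beta=4$ and $N\le 4$, and in the limit of large $\beta$. Berg\`ere and Eynard proved that for even $\beta$ and any $N$ the correction is a polynomial in the $\tau_{ij}$, up to a common denominator \cite{BE}. As far as we know, the problem of writing down this series for general $N$ has remained open, even for $\beta=4$.

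For even $\beta$, the saddle point contribution is the multi-dimensional Baker--Akhiezer (BA) function of Chalykh and Veselov \cite{CV, CSV}. This function can be obtained by iterating a differential operator \cite{Ber, CFV}, as an iterated residue \cite{FV}, or by a recursion in $N$ \cite{BE}. For any $\beta$, the terms of the series can also be extracted from the recursive integral of Guhr and Kohler \cite{GK}. These descriptions determine the series. However, they lead to sums with cancellations, and they do not express it in the variables $\tau_{ij}$.

In this paper, we give such an expression for all $N$ and all $\beta$. Each term of the series is a finite sum over pairs of systems of increasing paths. A summand is a product of factorials multiplied by a Pfaffian in the $\tau_{ij}$ and divided by a monomial in them. For even $\beta$, we also write each term, up to an overall sign, as a combination of monomials in $(x_i-x_j)^{-1}$ and $(y_i-y_j)^{-1}$ with explicit positive coefficients. For $N\ge4$ the variables $\tau_{ij}$ are algebraically dependent, so an expression in terms of them is not unique. The formulas of Br\'ezin and Hikami for $\beta=4$ have degree at most one in each $\tau_{ij}$. Our expression is not in this reduced form, and we prove nothing about the existence of a reduced form for general $N$.

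The formulas come from a representation of the BA function as a moment of the determinant $\det(v,Zv,\dots,Z^{N-1}v)$, where $Z$ is a triangular matrix with Gaussian entries above the diagonal. The ingredients of this representation have appeared before. Powers of the determinant are the ground states of the Chern--Simons matrix model \cite{Pol, HVR}, whose eigenvalue density was studied in \cite{KS}, and they are tied to the Calogero--Moser operators by Hamiltonian reduction \cite{EG}. Gaussian triangular integrals were used for correlation functions at $\beta=2$ by Eynard and Prats Ferrer \cite{EP}. We identify the moment by checking the axioms of Chalykh and Veselov, which reduces to a calculation with a $2\times2$ block.

We now fix the notation and state the known facts that we use. Let $N\ge2$, $M=\frac12N(N-1)$ and $\theta=\beta/2>0$. For $x,y\in\C^N$ we put
$$
\IP{x}{y}=\sum_i x_iy_i,\qquad x_{ij}=x_i-x_j,\qquad \tau_{ij}=x_{ij}y_{ij},\qquad V(x)=\prod_{i<j}x_{ij}.
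$$
Let $C\subset\R^N$ be the chamber $x_1>\dots>x_N$. For $k\in\R$, let
$$
L^{k}=\Delta+2k\sum_{i<j}x_{ij}^{-1}(\partial_i-\partial_j),
$$
where $\Delta$ is the Laplacian. On $C$ one has
\begin{equation}\label{gauge}
V^{k}L^{k}V^{-k}=\Delta-2k(k-1)\sum_{i<j}x_{ij}^{-2}.
\end{equation}
The operator $L^\theta$ belongs to a commutative family of $S_N$-invariant differential operators $L_p$, labelled by symmetric polynomials $p$. Their coefficients are rational, with poles only at $x_i=x_j$. If $p$ is homogeneous, then $L_p$ is homogeneous of degree $-\deg p$ and has the highest order term $p(\partial)$. For each $y$, the equations $L_pf=p(y)f$ have exactly one entire symmetric solution with $f(0)=1$ (see \cite{Dun, Opd}). This solution is the Bessel function $J_\theta(x,y)$. For $\beta=1,2,4$ it is the angular integral
$$
J_\theta(x,y)=\int \exp\Big(\sum_{i,j}x_i|U_{ij}|^2y_j\Big)\,dU
$$
over $O(N)$, $U(N)$, $Sp(N)$, respectively. For $x\in C$ and all $\theta>0$, it satisfies the recursion \cite{GK, OO}
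\begin{equation}\label{rec}
J_\theta(x,y)=\frac{\Gamma(N\theta)}{\Gamma(\theta)^N}V(x)^{1-2\theta}\int V(x')\prod_{i,j}|x_i-x_j'|^{\theta-1}e^{y_N(|x|-|x'|)}J_\theta(x',y')\,dx'.
\end{equation}
Here $y'=(y_1,\dots,y_{N-1})$, the symbol $|x|$ denotes the sum of the coordinates, and the integral is over $x_1\ge x_1'\ge x_2\ge\dots\ge x'_{N-1}\ge x_N$. For $N=1$, the function is $e^{x_1y_1}$.

The sections are arranged in the following way. In Section~\ref{sBA}, we collect the properties of BA functions that we need. In Section~\ref{sGauss}, we introduce the Gaussian moment and study its dependence on one pair of variables. In Section~\ref{sConstr}, we prove that it gives the BA function. In Section~\ref{sPaths}, we evaluate it and pass to the variables $\tau_{ij}$. In Section~\ref{sMain}, we deduce the main results, which are the exact formula for even $\beta$ and the series for all $\beta$. In Section~\ref{sGin}, we relate the case $\beta=4$ to eigenvectors of the Ginibre ensemble.

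\section{Baker--Akhiezer functions}\label{sBA}

The results of this Section are essentially contained in \cite{CV, CSV}, and we include the short proofs. Let $m\in\Z_{\ge0}$, and let $s_{ij}$ be the transposition of $i$ and $j$. An entire function $f(y)$ is called \emph{quasi-invariant} if $f(y)-f(s_{ij}y)$ is divisible by $y_{ij}^{2m+1}$ for all $i<j$.

\begin{definition}\label{defBA}
A function $\phi(x,y)$ is a BA function if
\begin{enumerate}
\item $\phi=R(x,y)e^{\IP{x}{y}}$, where $R$ is a polynomial whose highest order term in $y$ is $V(x)^mV(y)^m$;
\item $\phi$ is quasi-invariant as a function of $y$.
\end{enumerate}
\end{definition}

Quasi-invariance puts a lower bound on the degree of the polynomial part.

\begin{lemma}\label{ldiv}
Fix $x$ with $V(x)\neq0$. If $R(y)$ is a non-zero polynomial and $R(y)e^{\IP{x}{y}}$ is quasi-invariant, then $\deg R\ge mM$.
\end{lemma}

\begin{proof}
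Let $D=\deg R$ and fix $i<j$. Put $\xi=y_{ij}$, and let $\eta$ denote linear coordinates on the hyperplane $\xi=0$, extended $s_{ij}$-invariantly. Write $R=\sum_rR_r(\eta)\xi^r$, so that $\deg R_r\le D-r$. The exponential is $e^{a\xi}$ times a function of $\eta$, where $a=x_{ij}/2\ne0$. The odd derivatives in $\xi$ of orders up to $2m-1$ vanish at $\xi=0$, that is
$$
\sum_{r\ge0}\binom{2s-1}{r}r!\,a^{-r}R_r=0,\qquad s=1,\dots,m.
$$
The binomial coefficient is a polynomial of degree $r$ in $s$. Hence the columns $r=0,\dots,m-1$ of this system form an invertible matrix. So for $r<m$ the polynomial $R_r$ is a linear combination of $R_m,R_{m+1},\dots$, and $\deg R_r\le D-m<D-r$. Thus the highest order term of $R$ is divisible by $y_{ij}^m$. As this holds for every pair, it is divisible by $V(y)^m$.
\end{proof}

We will combine this bound with the next Lemma.

\begin{lemma}\label{lpres}
The operator $L^{-m}$ preserves the space of quasi-invariant functions.
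\end{lemma}

\begin{proof}
In the coordinates $\xi,\eta$ of the previous proof, we have
$$
L^{-m}=2(\partial_\xi^2-2m\xi^{-1}\partial_\xi)+\Delta_\eta+B,
$$
where $\Delta_\eta$ has constant coefficients and acts in $\eta$. The vector field $B$ is $s_{ij}$-invariant and regular at generic points of the hyperplane $\xi=0$. In particular, its coefficient at $\partial_\xi$ is odd in $\xi$. Near such a point, a quasi-invariant has the form $f=f_0+\xi^{2m+1}f_1$ with $f_0$, $f_1$ even in $\xi$. The first bracket annihilates $1$ and $\xi^{2m+1}$, so all three terms preserve functions of this form. Therefore $L^{-m}f$ is holomorphic outside a set of codimension two. Hence it is entire, and it is quasi-invariant.
\end{proof}

\begin{proposition}\label{pBA}
There is at most one BA function, and it satisfies $L^{-m}_y\phi=\IP{x}{x}\phi$.
\end{proposition}

\begin{proof}
Uniqueness follows by applying Lemma~\ref{ldiv} to the difference of two such functions. Further, $(L_y^{-m}-\IP{x}{x})\phi=R'e^{\IP{x}{y}}$ with
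$$
R'=2\IP{x}{\partial_y}R-2m\sum_{i<j}\frac{x_{ij}}{y_{ij}}R+L^{-m}_yR .
$$
By Lemma~\ref{lpres}, this function is quasi-invariant, so the rational function $R'$ is a polynomial in $y$. Its degree is less than $mM$, and hence $R'=0$ by Lemma~\ref{ldiv}.
\end{proof}

In Section~\ref{sMain}, we will pass from the second order equation to the higher ones by means of the following statement.

\begin{lemma}\label{lformal}
Let $y\in C$ and $f(x)=e^{\IP{x}{y}}\sum_{d=1}^Db_d(x)$, where $b_d$ is smooth on $C$ and homogeneous of degree $-d$. If $f$ is an eigenfunction of the operator \eqref{gauge} with the eigenvalue $\IP{y}{y}$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose that $d\ge1$ is the smallest index with $b_d\neq0$. The terms of degree $-d-1$ in the equation give $\IP{y}{\partial_x}b_d=0$. Then $b_d(x)=b_d(x+sy)=s^{-d}b_d(y+x/s)$ for all $s>0$. This tends to $0$ as $s\to\infty$, which is a contradiction.
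\end{proof}

\section{Gaussian moments over triangular matrices}\label{sGauss}

Let $T_{ij}$ ($i<j$) and $v_i$ be independent standard complex Gaussian variables, so that $\E\,v_1^a\bar v_1^b=\delta_{ab}\,a!$. They form a strictly upper triangular matrix $T$ and a column vector $v$. We put
$$
Z(x)=\diag(x)+T,\qquad K(x)=\det\big(v,Z(x)v,\dots,Z(x)^{N-1}v\big).
$$
If $f(x)$ is an expression in $x,T,v$, then $\bar f(y)$ denotes the same expression in $y,\overline T,\bar v$. We define the polynomial
\begin{equation}\label{Q}
Q(x,y)=(m!)^{-N}\,\E\big[K(x)^m\overline K(y)^m\big].
\end{equation}
It is determined by its values $Q(z,\bar z)=(m!)^{-N}\E|K(z)|^{2m}$ for $z\in\C^N$.

When $V(x)\ne0$, let $l_i$ be the left eigenvector of $Z(x)$ with the eigenvalue $x_i$ and with $i$th component $1$. Put $w_i(x)=l_iv$.

\begin{lemma}\label{lw}
We have
\begin{equation}\label{w}
w_i(x)=\sum_{r\ge0}\ \sum_{i=i_0<i_1<\dots<i_r}\frac{T_{i_0i_1}\cdots T_{i_{r-1}i_r}v_{i_r}}{x_{ii_1}\cdots x_{ii_r}},
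\end{equation}
and $Q=V(x)^mV(y)^mP$, where
\begin{equation}\label{P}
P(x,y)=(m!)^{-N}\,\E\prod_{i=1}^Nw_i(x)^m\bar w_i(y)^m .
\end{equation}
\end{lemma}

\begin{proof}
The components of $l_i$ satisfy $l_{ij}=0$ for $j<i$ and $x_{ij}l_{ij}=\sum_{p<j}l_{ip}T_{pj}$ for $j>i$. This gives \eqref{w}. The matrix with rows $l_i$ has determinant $1$, and $l_iZ(x)^pv=x_i^pw_i$. So $K(x)=(-1)^MV(x)\prod_iw_i(x)$.
\end{proof}

The only term of degree zero in \eqref{w} is $v_i$. Also, two monomials in $T,v$ have a non-zero pairing only if they coincide. It follows that
\begin{equation}\label{Pd}
P=\sum_{d=0}^{mM}P_d,\qquad P_0=1,
\end{equation}
where $P_d$ is homogeneous of degree $-d$ in $x$ and of degree $-d$ in $y$.

The definition of $Q$ depends on the ordering of the coordinates, but the result does not.

\begin{lemma}\label{lsym}
We have $Q(x,y)=Q(y,x)$, and $Q(\sigma x,\sigma y)=Q(x,y)$ for all $\sigma\in S_N$.
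\end{lemma}

\begin{proof}
The first equality holds because $(\overline T,\bar v)$ has the same distribution as $(T,v)$. For the second one, it is enough to take $\sigma=s_{i,i+1}$ and $(x,y)=(z,\bar z)$. Fix the value of $t=T_{i,i+1}$. There is a unitary $2\times2$ matrix $U$ such that
$$
U\begin{pmatrix}z_i&t\\0&z_{i+1}\end{pmatrix}U^{-1}=\begin{pmatrix}z_{i+1}&t\\0&z_i\end{pmatrix}.
$$
Indeed, Schur's theorem gives a triangular form with this diagonal. Its corner entry has modulus $|t|$ by invariance of the Hilbert--Schmidt norm, and the phase can be corrected by a diagonal unitary matrix.

Let $U$ act on the coordinates $i,i+1$ of $\C^N$, and replace $(Z,v)$ with $(UZU^{-1},Uv)$. This keeps $Z$ triangular and does not change $|K|$. It acts on $v$ and on the entries of $T$ other than $t$ by a unitary transformation that depends only on $t$ and $z$. So it preserves their distribution, and the claim follows.
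\end{proof}

Our next aim is to isolate the dependence of $Q$ on $y_1$ and $y_2$. We use the symmetric form
$$
\Lambda(p,q)=\sum_{j=0}^m\binom mj^2p^{m-j}q^j .
$$
Let $Z'(x)$ be the block of $Z(x)$ in the rows and columns $3,\dots,N$, let $v'=(v_3,\dots,v_N)^\top$, and let $\E'$ be the expectation over the Gaussian variables occurring in them. Put
$$
\kappa(\xi,\eta)=1+\big((\xi-Z'(x))^{-1}v'\big)^\top\big(\eta-\overline{Z'}(y)\big)^{-1}\bar v',
$$
$$
a=\kappa(x_1,y_1)\kappa(x_2,y_2),\qquad b=\kappa(x_1,y_2)\kappa(x_2,y_1).
$$
For $N=2$, this means that $a=b=1$.

\begin{lemma}\label{lblock}
Let $\tau=\tau_{12}$. Then
$$
Q=\E'\Big[\Omega\int_0^\infty e^{-s}\Lambda\big((\tau+s)a,\,sb\big)\,ds\Big],\qquad
\Omega=(m!)^{2-N}\Big(\frac{V(x)V(y)}{\tau}\prod_{j\ge3}w_j(x)\bar w_j(y)\Big)^m,
$$
and $\Omega$ is symmetric in $y_1,y_2$.
\end{lemma}

\begin{proof}
Let $t=T_{12}$ and $u=(v_1,v_2)^\top$, and let $B$ be the block of $T$ in the rows $1,2$ and the columns $3,\dots,N$. The left eigenvectors of the upper left $2\times2$ block of $Z(x)$ are $\lambda_1=(1,t/x_{12})$ and $\lambda_2=(0,1)$. Hence
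$$
w_i(x)=\lambda_i\big(u+B(x_i-Z'(x))^{-1}v'\big),\qquad i=1,2 .
$$
For $j\ge3$, the function $w_j$ does not involve $t,u,B,x_1,x_2$. This implies the symmetry of $\Omega$.

The functions $w_1,w_2$ are linear in $(u,B)$. Let $g_{ij}$ be the average of $w_i(x)\bar w_j(y)$ over these variables. Then $g_{ij}=\lambda_i(x)\bar\lambda_j(y)^\top\kappa(x_i,y_j)$, and with $s=|t|^2$ we get
$$
g_{11}g_{22}=(1+s/\tau)\,a,\qquad g_{12}g_{21}=(s/\tau)\,b .
$$
By Wick's formula, the average of $(w_1w_2\bar w_1\bar w_2)^m$ over $(u,B)$ is a sum over the bijections between the $2m$ unbarred and the $2m$ barred factors. There are $(m!)^2\binom mj^2$ bijections that match exactly $j$ copies of $w_1$ with copies of $\bar w_2$. Thus the average equals $(m!)^2\Lambda(g_{11}g_{22},g_{12}g_{21})$. It remains to note that $s$ has the density $e^{-s}$ on $(0,\infty)$.
\end{proof}

\section{Construction of the Baker--Akhiezer function}\label{sConstr}

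The quasi-invariance will follow from an identity in one variable.

\begin{lemma}\label{lone}
For $\tau,a,b\in\C$, let $F(\tau,a,b)=e^{-\tau/2}\int_0^\infty e^{-s}\Lambda((\tau+s)a,sb)\,ds$. Then
$$
F(-\tau,b,a)-F(\tau,a,b)=\sum_{i=0}^m\binom mi\frac{a^{m-i}(b-a)^i}{(m-i)!}\Big(\frac\tau2\Big)^{2m+1-i}\int_{-1}^1e^{-\tau\rho/2}(\rho-1)^m(\rho+1)^{m-i}d\rho .
$$
\end{lemma}

\begin{proof}
Both sides are entire, so we may assume that $\tau$ is real. Substitute $s=r-\tau/2$ in $F(\tau,a,b)$ and $s=r+\tau/2$ in $F(-\tau,b,a)$. Since $\Lambda$ is symmetric, both integrands become
$$
e^{-r}\Lambda\big((r+\tau/2)a,(r-\tau/2)b\big).
$$
The lower limits become $\tau/2$ and $-\tau/2$, respectively. Putting $r=\tau\rho/2$, we obtain
\begin{equation}\label{diff}
F(-\tau,b,a)-F(\tau,a,b)=\Big(\frac\tau2\Big)^{m+1}\int_{-1}^1e^{-\tau\rho/2}\Lambda\big((\rho+1)a,(\rho-1)b\big)\,d\rho .
\end{equation}
Expand $b^j$ in powers of $b-a$, and use $\binom mj\binom ji=\binom mi\binom{m-i}{m-j}$. This gives
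\begin{align*}
\Lambda\big((\rho+1)a,(\rho-1)b\big)&=\sum_{i=0}^m\binom mia^{m-i}(b-a)^i\sum_{j=i}^m\binom mj\binom{m-i}{m-j}(\rho-1)^j(\rho+1)^{m-j}\\
&=\sum_{i=0}^m\binom mi\frac{a^{m-i}(b-a)^i}{(m-i)!}\,\frac{d^{m-i}}{d\rho^{m-i}}\Big[(\rho-1)^m(\rho+1)^{m-i}\Big],
\end{align*}
where the second equality is the Leibniz rule. We insert this into \eqref{diff} and integrate the $i$th term by parts $m-i$ times. The function in the square brackets vanishes to order at least $m-i$ at $\rho=\pm1$, so there are no boundary terms.
\end{proof}

We can now identify the moment \eqref{P}.

\begin{theorem}\label{tBA}
The function
$$
\phi(x,y)=V(x)^mV(y)^mP(x,-y)\,e^{\IP{x}{y}}
$$
is the BA function. It satisfies $\phi(x,y)=\phi(y,x)=\phi(\sigma x,\sigma y)$ for $\sigma\in S_N$, and $L_x^{-m}\phi=\IP{y}{y}\phi$.
\end{theorem}

\begin{proof}
Let $\Psi(x,y)=Q(x,y)e^{-\IP{x}{y}}$, so that $\phi(x,y)=(-1)^{mM}\Psi(x,-y)$. Condition 1 of Definition~\ref{defBA} follows from \eqref{Pd}. The symmetries follow from Lemma~\ref{lsym} and \eqref{Pd}.

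By Lemma~\ref{lsym}, to check condition 2 it suffices to show that $\Psi(x,s_{12}y)-\Psi(x,y)$ is divisible by $y_{12}^{2m+1}$. This can be verified near a generic point of the hyperplane $y_1=y_2$. The transposition of $y_1$ and $y_2$ changes the sign of $\tau=\tau_{12}$ and exchanges $a$ and $b$. It preserves $\Omega$ and $\IP{x}{y}-\tau/2$. So Lemma~\ref{lblock} gives
$$
\Psi(x,s_{12}y)-\Psi(x,y)=e^{\tau/2-\IP{x}{y}}\,\E'\big[\Omega\,\big(F(-\tau,b,a)-F(\tau,a,b)\big)\big].
$$
Here $\Omega,a,b$ are polynomials in the Gaussian variables and their conjugates, with coefficients that are holomorphic near the chosen point. Both $\tau$ and $b-a$ vanish at $y_1=y_2$. Hence every term in Lemma~\ref{lone} is divisible by $y_{12}^{2m+1}$, and this remains true after averaging.

The differential equation follows from Proposition~\ref{pBA} and the symmetry in $x$ and $y$.
\end{proof}

\section{Explicit formulas}\label{sPaths}

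In this Section, we evaluate the terms $P_d$. A \emph{path} is a sequence $\gamma=(i_0<i_1<\dots<i_r)$ in $\{1,\dots,N\}$ with $r\ge1$. It starts at $i_0$ and ends at $i_r$. Its \emph{steps} are the pairs $(i_{q-1},i_q)$, and its \emph{chords} are the pairs $(i_0,i_q)$, where $q=1,\dots,r$.

A \emph{path system} $n$ is a finite multiset of paths. We denote the multiplicity of $\gamma$ by $n_\gamma$, and we put $n!=\prod_\gamma n_\gamma!$. Everything below is counted with multiplicity. Let $s_i(n)$ and $e_i(n)$ be the numbers of paths that start and end at $i$. Let $a_{pq}(n)$ be the number of steps equal to $(p,q)$. Let $|n|$ be the number of all steps, which is also the number of all chords. Finally, let $x^n$, $y^n$, $\tau^n$ be the products of $x_{ij}$, $y_{ij}$, $\tau_{ij}$ over the chords $(i,j)$ of $n$.

We write $n\sim n'$ if $a_{pq}(n)=a_{pq}(n')$ for all $p<q$. In this case, the number
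$$
b_i=e_i(n)-s_i(n)=\sum_{p<i}a_{pi}(n)-\sum_{q>i}a_{iq}(n)
$$
is the same for $n$ and $n'$. Let $[u]_r=u(u-1)\cdots(u-r+1)$. For $n\sim n'$, we define a polynomial in $m$ by
\begin{equation}\label{c}
c_m(n,n')=\frac{\prod_{p<q}a_{pq}(n)!}{n!\,n'!}\prod_{i=1}^N[m]_{s_i(n')}\,[m+b_i]_{e_i(n)} .
\end{equation}

\begin{lemma}\label{lc}
Let $m\in\Z_{\ge0}$. If $s_i(n)\le m$ and $s_i(n')\le m$ for all $i$, then
\begin{equation}\label{cfact}
c_m(n,n')=\frac{\prod_{p<q}a_{pq}(n)!}{n!\,n'!}\prod_{i=1}^N\frac{m!\,(m+b_i)!}{(m-s_i(n))!\,(m-s_i(n'))!}>0 .
\end{equation}
Otherwise $c_m(n,n')=0$. Moreover, $c_m(n,n')=c_m(n',n)$ for all $m\in\C$.
\end{lemma}

\begin{proof}
Formula \eqref{cfact} is immediate. If $s_i(n')>m$, then $[m]_{s_i(n')}=0$. Suppose that $s_i(n')\le m<s_i(n)$. Then $[m+b_i]_{e_i(n)}$ is the product of the integers from $m-s_i(n)+1\le0$ to $m-s_i(n')+e_i(n')\ge0$, so it vanishes. The symmetry holds for all large integers $m$ by \eqref{cfact}, and hence it holds identically.
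\end{proof}

\begin{proposition}\label{ppaths}
For $m\in\Z_{\ge0}$ and all $d\ge0$, we have
\begin{equation}\label{paths}
P_d(x,y)=\sum_{\substack{n\sim n'\\|n|=d}}\frac{c_m(n,n')}{x^n\,y^{n'}},
\end{equation}
where $P_d=0$ for $d>mM$.
\end{proposition}

\begin{proof}
By \eqref{w} and the multinomial theorem,
$$
\prod_{i}w_i(x)^m=\sum_{n}\frac1{n!\,x^n}\prod_{p<q}T_{pq}^{a_{pq}(n)}\prod_i\frac{m!}{(m-s_i(n))!}\,v_i^{\,m-s_i(n)+e_i(n)},
$$
where the sum is over the path systems with $s_i(n)\le m$ for all $i$. In \eqref{P}, the terms labelled by $n$ and $n'$ have a non-zero pairing exactly when $n\sim n'$. The pairing of the monomials in $T,v$ is then $\prod a_{pq}(n)!\prod(m+b_i)!$. We arrive at the coefficient \eqref{cfact}, and Lemma~\ref{lc} removes the restrictions on $n$ and $n'$.
\end{proof}

For an arbitrary $m\in\C$, we take \eqref{paths} as the definition of $P_d$, and we then write $P_d^{(m)}$.

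It remains to pass to the variables $\tau_{ij}$. We put $\tau_{ji}=\tau_{ij}$ and $\tau_{ii}=0$. For pairs $f=(i,j)$ and $g=(k,l)$, let
$$
(f\,|\,g)=\tfrac12(\tau_{il}+\tau_{jk}-\tau_{ik}-\tau_{jl})=\tfrac12(x_fy_g+x_gy_f).
$$
Given two lists of pairs $A=(f_1,f_3,\dots,f_{2d-1})$ and $A'=(f_2,f_4,\dots,f_{2d})$, let $\Pf(A,A')$ be the Pfaffian of the skew-symmetric matrix with entries $(f_p\,|\,f_q)$ for $p<q$. It is a polynomial in the $\tau_{ij}$. The Pfaffian of the empty matrix is $1$.

\begin{lemma}\label{lpf}
We have $2\Pf(A,A')=\prod_{f\in A}x_f\prod_{f\in A'}y_f+\prod_{f\in A}y_f\prod_{f\in A'}x_f$.
\end{lemma}

\begin{proof}
Let $\Gamma_p=\left(\begin{smallmatrix}0&x_{f_p}\\y_{f_p}&0\end{smallmatrix}\right)$. The right-hand side equals $\tr\Gamma_1\cdots\Gamma_{2d}$. We have $\Gamma_p\Gamma_q+\Gamma_q\Gamma_p=2(f_p\,|\,f_q)$. Moving $\Gamma_1$ to the right end and using cyclicity of the trace, we get
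$$
\tr\Gamma_1\cdots\Gamma_{2d}=\sum_{q=2}^{2d}(-1)^q(f_1\,|\,f_q)\,\tr\Gamma_2\cdots\Gamma_{q-1}\Gamma_{q+1}\cdots\Gamma_{2d}.
$$
This is the expansion of the Pfaffian along its first row, and the trace of the empty product is $2$.
\end{proof}

We write $\Pf(n,n')$ when $A$ and $A'$ list the chords of $n$ and $n'$, in any order. If $m\in\Z_{\ge0}$ and all $s_i(n)\le m$, then each pair occurs at most $m$ times as a chord of $n$. We then denote by $n^c$ the complement of the chords of $n$ in the multiset that contains each pair $i<j$ exactly $m$ times.

\begin{proposition}\label{ptau}
For all $m\in\C$ and $d\ge0$, we have
\begin{equation}\label{tau}
P^{(m)}_d=\sum_{\substack{n\sim n'\\|n|=d}}c_m(n,n')\frac{\Pf(n,n')}{\tau^n\,\tau^{n'}} .
\end{equation}
If $m\in\Z_{\ge0}$, then also
\begin{equation}\label{taupoly}
P(x,-y)\prod_{i<j}\tau_{ij}^m=\sum_{n\sim n'}(-1)^{|n|}c_m(n,n')\Pf(n^c,n'^c),
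\end{equation}
where the sum is over the path systems in which at most $m$ paths start at each point.
\end{proposition}

\begin{proof}
Symmetrise \eqref{paths} in $n$ and $n'$ by using Lemma~\ref{lc}. We have
$$
\frac1{x^ny^{n'}}+\frac1{x^{n'}y^n}=\frac{x^{n'}y^n+x^ny^{n'}}{\tau^n\tau^{n'}},
$$
so Lemma~\ref{lpf} gives \eqref{tau}. For \eqref{taupoly}, multiply \eqref{paths} by $\prod\tau_{ij}^m$ first. This turns $1/(x^ny^{n'})$ into $\prod_{f\in n^c}x_f\prod_{f\in n'^c}y_f$, and the same argument applies.
\end{proof}

\section{The angular integral}\label{sMain}

Let
$$
c_\theta=\prod_{j=1}^N\frac{\Gamma(j\theta)}{\Gamma(\theta)}.
$$
We first record the form of the asymptotic expansion of $J_\theta$. It will fix the normalisation, and it will allow us to interpolate in $\theta$.

\begin{lemma}\label{lasym}
Let $x,y\in C$ and $\theta>0$. As $s\to+\infty$,
$$
J_\theta(x,sy)\sim c_\theta\,e^{s\IP{x}{y}}\prod_{i<j}(s\tau_{ij})^{-\theta}\sum_{d\ge0}\alpha_d(x,y;\theta)\,s^{-d},
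$$
where $\alpha_0=1$ and each $\alpha_d$ is a polynomial in $\theta$.
\end{lemma}

\begin{proof}
Iterating \eqref{rec}, we write $J_\theta(x,sy)$ as an integral of an exponential against a probability density on the set of interlacing arrays $x^{(1)},\dots,x^{(N)}=x$. Take $u_{ij}=x_i^{(j)}-x_i^{(j-1)}\ge0$, $i<j$, as coordinates. The exponent equals
$$
s\IP{x}{y}-s\sum_{i<j}y_{ij}u_{ij}.
$$
Since $x\in C$, the domain contains a cube $[0,\varepsilon]^M$. Since $y\in C$, the rest of the domain contributes an exponentially smaller amount. On the cube, the density is
$$
c_\theta\,\Gamma(\theta)^{-M}\,V(x)^{-\theta}\,h(u)\prod_{i<j}u_{ij}^{\theta-1}.
$$
Here $h$ is a product of affine functions of $u$ with constant term $1$, raised to powers that are linear in $\theta$. The Taylor coefficients of $h$ are therefore polynomials in $\theta$. By Watson's lemma, a monomial $\prod u_{ij}^{r_{ij}}$ in the Taylor series of $h$ contributes the factor $\prod\Gamma(\theta+r_{ij})(sy_{ij})^{-\theta-r_{ij}}$. The ratio $\Gamma(\theta+r)/\Gamma(\theta)$ is a polynomial in $\theta$, and the statement follows.
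\end{proof}

The next two Theorems are the main results of the paper. The first one deals with even $\beta=2m+2$. That the BA function gives the Bessel function after antisymmetrisation is well known, and we prove it for completeness.

\begin{theorem}\label{teven}
Let $m\in\Z_{\ge0}$ and $\theta=m+1$. For all $N$ and all $x,y$ with $V(x)V(y)\neq0$,
\begin{equation}\label{exact}
J_\theta(x,y)=c_\theta\sum_{\sigma\in S_N}\frac{e^{\IP{x}{\sigma y}}}{V(x)^\theta\,V(\sigma y)^\theta}\sum_{d=0}^{mM}(-1)^dP_d(x,\sigma y),
\end{equation}
where $P_d$ is given by \eqref{paths} with the coefficients \eqref{cfact}, or equivalently by \eqref{tau}.
\end{theorem}

\begin{proof}
By Theorem~\ref{tBA}, the right-hand side of \eqref{exact} is $c_\theta\Phi$, where
$$
\Phi(x,y)=\frac{\sum_\sigma\sgn(\sigma)\,\phi(x,\sigma y)}{(V(x)V(y))^{2m+1}}=\frac{\sum_\sigma\sgn(\sigma)\,\phi(\sigma x,y)}{(V(x)V(y))^{2m+1}} .
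$$
The function $\phi$ is quasi-invariant in $y$ and in $x$. So $\Phi$ is entire, and it is symmetric in $x$.

Fix $y\in C$ and put $g(x)=V(x)^{-2m-1}\phi(x,y)$. The operator \eqref{gauge} is the same for $k=-m$ and $k=\theta$. Hence $L^\theta g=\IP{y}{y}g$ by Theorem~\ref{tBA}. For a homogeneous symmetric polynomial $p$, consider
$$
f=V(x)^\theta(L_p-p(y))g .
$$
Since $L_p$ commutes with $L^\theta$, the function $f$ is an eigenfunction of \eqref{gauge} with the eigenvalue $\IP{y}{y}$. The coefficients of the lower order terms of $L_p$ have negative degrees in $x$. So $fe^{-\IP{x}{y}}$ is a finite sum of homogeneous functions of negative degrees. By Lemma~\ref{lformal}, we get $f=0$.

The operators $L_p$ are $S_N$-invariant, so $L_p\Phi=p(y)\Phi$ for $y\in C$, and thus for all $y$. It follows that $\Phi(x,y)=\Phi(0,y)J_\theta(x,y)$. By \eqref{Pd}, we have $\Phi(sx,y)=\Phi(x,sy)$, which shows that $\Phi(0,y)$ is a constant.

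Finally, let $x,y\in C$. Then $\IP{x}{\sigma y}<\IP{x}{y}$ for $\sigma\ne1$, so $\Phi(x,sy)$ is asymptotic to $e^{s\IP{x}{y}}\prod(s\tau_{ij})^{-\theta}$. By Lemma~\ref{lasym}, the constant equals $c_\theta^{-1}$.
\end{proof}

\begin{theorem}\label{tall}
Let $\beta=2\theta>0$ be arbitrary, and let $x,y\in C$. As $s\to+\infty$,
$$
J_\theta(x,sy)\sim c_\theta\,e^{s\IP{x}{y}}\prod_{i<j}(s\tau_{ij})^{-\theta}\sum_{d\ge0}(-s)^{-d}\sum_{\substack{n\sim n'\\|n|=d}}c_{\theta-1}(n,n')\frac{\Pf(n,n')}{\tau^n\,\tau^{n'}},
$$
where $c_{\theta-1}(n,n')$ is given by \eqref{c}.
\end{theorem}

\begin{proof}
If $\theta$ is a positive integer, then the terms with $\sigma\ne1$ in \eqref{exact} are exponentially smaller than the term with $\sigma=1$. Hence $\alpha_d(x,y;\theta)=(-1)^dP_d^{(\theta-1)}(x,y)$ for such $\theta$. Both sides are polynomials in $\theta$, by Lemma~\ref{lasym} and formula \eqref{c}. So they are equal for all $\theta$, and we apply Proposition~\ref{ptau}.
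\end{proof}

\begin{remark}
For $N=2$, there is only one path, and \eqref{paths} gives the coefficients of the Bessel polynomials, $P_d=[m+d]_{2d}/(d!\,\tau_{12}^{d})$. For $m\in\Z_{\ge0}$ and any $N$, only one path system contributes to the last term $d=mM$. It consists of $m$ copies of each of the paths $(i,i+1,\dots,N)$. Formula \eqref{cfact} then gives $Q(0,0)=\prod_{j=1}^N(jm)!/m!$.
\end{remark}

\section{Relation with the Ginibre ensemble}\label{sGin}

Let us now take $m=1$, which is the quaternionic case $\beta=4$. At most one path starts at each point, so a path system is determined by its chords. These form an arbitrary simple graph on $\{1,\dots,N\}$, and \eqref{paths} becomes
$$
P(x,y)=\sum_{n\sim n'}\frac{\prod_{p<q}a_{pq}(n)!\,\prod_i(1+b_i)!}{x^n\,y^{n'}} .
$$

For example, let $N=3$. Then $P_1=2\sum_{i<j}\tau_{ij}^{-1}$ and $P_3=12(\tau_{12}\tau_{13}\tau_{23})^{-1}$. In degree two, the systems $\{(1,2),(2,3)\}$ and $\{(1,2,3)\}$ are equivalent, and the remaining system is $\{(1,3),(2,3)\}$. Put $p=(x_{12}x_{23})^{-1}$, $q=(x_{12}x_{13})^{-1}$ and $r=(x_{13}x_{23})^{-1}$, and let $p',q',r'$ be the same functions of $y$. Since $p-q=r$, we get
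$$
P_2=2(p+q)(p'+q')+6rr'=4(pp'+qq'+rr')=\frac{4(\tau_{12}+\tau_{13}+\tau_{23})}{\tau_{12}\tau_{13}\tau_{23}} .
$$
This is the formula of \cite{BH1}, up to normalisation.

For any $N$, the same function computes an eigenvector statistic of the kind studied in \cite{CM, BD}. Let $G$ be an $N\times N$ matrix with independent standard complex Gaussian entries. Let $z_1,\dots,z_N$ be its eigenvalues, and let $O$ be the Gram matrix of its left eigenvectors. The ratio $\per O/\det O$ of the permanent and the determinant does not depend on the normalisation or the ordering of the eigenvectors.

\begin{proposition}
For $m=1$, we have
$$
\E\Big[\frac{\per O}{\det O}\ \Big|\ z_1,\dots,z_N\Big]=P(z,\bar z),
$$
which is given by the sum over $d$ of \eqref{tau} with $\tau_{ij}=|z_i-z_j|^2$.
\end{proposition}

\begin{proof}
The ratio is invariant under unitary conjugation of $G$. In the Schur form $\diag(z)+T$ of $G$, the entries $T_{ij}$ are standard complex Gaussian variables, independent of each other and of $z$ (see \cite{BD}). For the eigenvectors $l_i$ of Section~\ref{sGauss}, we have $\det O=1$. By Wick's formula, the average of $\prod_i|l_iv|^2$ over $v$ is $\per O$. Thus the claim follows from \eqref{P}.
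\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} Berest, Yu. ``Huygens' principle and the bispectral problem'', in \textit{The Bispectral Problem}, CRM Proc. Lecture Notes \textbf{14}, (1998) pp.~11--30.

\bibitem{BE} Berg\`ere, M.; Eynard, B. ``Some properties of angular integrals'', \textit{J. Phys. A} \textbf{42}, (2009) 265201.

\bibitem{BD} Bourgade, P.; Dubach, G. ``The distribution of overlaps between eigenvectors of Ginibre matrices'', \textit{Probab. Theory Related Fields} \textbf{177}, (2020) pp.~397--464.

\bibitem{BH1} Br\'ezin, E.; Hikami, S. ``An extension of the HarishChandra--Itzykson--Zuber integral'', \textit{Comm. Math. Phys.} \textbf{235}, (2003) pp.~125--137.

\bibitem{Cal} Calogero, F. ``Solution of the one-dimensional $N$-body problems with quadratic and/or inversely quadratic pair potentials'', \textit{J. Math. Phys.} \textbf{12}, (1971) pp.~419--436.

\bibitem{CM} Chalker, J.~T.; Mehlig, B. ``Eigenvector statistics in non-Hermitian random matrix ensembles'', \textit{Phys. Rev. Lett.} \textbf{81}, (1998) pp.~3367--3370.

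\bibitem{CFV} Chalykh, O.~A.; Feigin, M.~V.; Veselov, A.~P. ``Multidimensional Baker--Akhiezer functions and Huygens' principle'', \textit{Comm. Math. Phys.} \textbf{206}, (1999) pp.~533--566.

\bibitem{CV} Chalykh, O.~A.; Veselov, A.~P. ``Commutative rings of partial differential operators and Lie algebras'', \textit{Comm. Math. Phys.} \textbf{126}, (1990) pp.~597--611.

\bibitem{Dun} Dunkl, C.~F. ``Differential-difference operators associated to reflection groups'', \textit{Trans. Amer. Math. Soc.} \textbf{311}, (1989) pp.~167--183.

\bibitem{EG} Etingof, P.; Ginzburg, V. ``Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism'', \textit{Invent. Math.} \textbf{147}, (2002) pp.~243--348.

\bibitem{EP} Eynard, B.; Prats Ferrer, A. ``2-matrix versus complex matrix model, integrals over the unitary group as triangular integrals'', \textit{Comm. Math. Phys.} \textbf{264}, (2006) pp.~115--144.

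\bibitem{FV} Felder, G.; Veselov, A.~P. ``Baker--Akhiezer function as iterated residue and Selberg-type integral'', \textit{Glasgow Math. J.} \textbf{51A}, (2009) pp.~59--73.

\bibitem{GK} Guhr, T.; Kohler, H. ``Recursive construction for a class of radial functions. I. Ordinary space'', \textit{J. Math. Phys.} \textbf{43}, (2002) pp.~2707--2740.

\bibitem{HC} Harish-Chandra ``Differential operators on a semisimple Lie algebra'', \textit{Amer. J. Math.} \textbf{79}, (1957) pp.~87--120.

\bibitem{HVR} Hellerman, S.; Van Raamsdonk, M. ``Quantum Hall physics = noncommutative field theory'', \textit{JHEP} \textbf{10}, (2001) 039.

\bibitem{BH2} Hikami, S.; Br\'ezin, E. ``WKB-expansion of the HarishChandra--Itzykson--Zuber integral for arbitrary $\beta$'', \textit{Prog. Theor. Phys.} \textbf{116}, (2006) pp.~441--502.

\bibitem{IZ} Itzykson, C.; Zuber, J.-B. ``The planar approximation. II'', \textit{J. Math. Phys.} \textbf{21}, (1980) pp.~411--421.

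\bibitem{KS} Karabali, D.; Sakita, B. ``Chern--Simons matrix model: coherent states and relation to Laughlin wave functions'', \textit{Phys. Rev. B} \textbf{64}, (2001) 245316.

\bibitem{OO} Okounkov, A.; Olshanski, G. ``Shifted Jack polynomials, binomial formula, and applications'', \textit{Math. Res. Lett.} \textbf{4}, (1997) pp.~69--78.

\bibitem{OP} Olshanetsky, M.~A.; Perelomov, A.~M. ``Quantum systems related to root systems, and radial parts of Laplace operators'', \textit{Funct. Anal. Appl.} \textbf{12}, (1978) pp.~121--128.

\bibitem{Opd} Opdam, E.~M. ``Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group'', \textit{Compositio Math.} \textbf{85}, (1993) pp.~333--373.

\bibitem{Pol} Polychronakos, A.~P. ``Quantum Hall states as matrix Chern--Simons theory'', \textit{JHEP} \textbf{04}, (2001) 011.

\bibitem{CSV} Veselov, A.~P.; Styrkas, K.~L.; Chalykh, O.~A. ``Algebraic integrability for the Schr\"odinger equation and finite reflection groups'', \textit{Theoret. and Math. Phys.} \textbf{94}, (1993) pp.~182--197.

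\end{thebibliography}
\end{document}
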